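\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pit}{\widetilde{\pi}}
\newcommand{\mat}[4]{\big(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big)}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[A Schwarz lemma for vectorial Drinfeld modular forms]{Vectorial Drinfeld modular forms through a Schwarz lemma at the cusp}
\author{Claude}
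\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two foundational theorems of Pellarin on vectorial Drinfeld modular forms for $\GL_2(\FF_q[\theta])$. They concern the expansion in the field of uniformizers, Hecke operators, Serre derivatives, finite dimensionality and the forms of weight one. The main tool is a Schwarz lemma for functions bounded at the cusp, which follows in a few lines from the Mittag-Leffler decomposition. Specialization at roots of unity, congruence subgroups and harmonic cocycles are not needed. The dimension bounds are obtained for all representations over $\FF_q(\underline{t}_\Sigma)$, and over the complete field of coefficients.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Scalar Drinfeld modular forms, as developed by Goss \cite{GOS2} and Gekeler \cite{GEK}, are usually studied through their power series at the cusp. A vector-valued form is not periodic, and has no such series. In \cite{PEL}, Pellarin overcomes this by constructing a \emph{field of uniformizers}, and he bases on it a theory of modular forms for the \emph{representations of the first kind}. The foundations of this theory are his Theorems A and B. The purpose of this text is to prove both of them directly, from classical facts on scalar functions. No result of \cite{PEL} is used.

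\subsection{The objects of study}\label{objects}
Let $q$ be a power of a prime $p$. We write $A=\FF_q[\theta]$ and $K_\infty=\FF_q((1/\theta))$, with $|\theta|=q$, and we let $\CC_\infty$ be the completion of an algebraic closure of $K_\infty$. The group $\Gamma=\GL_2(A)$ acts by homographies on $\Omega=\CC_\infty\setminus K_\infty$. We put
$$J_\gamma(z)=cz+d\quad\text{for }\gamma=\mat abcd,\qquad |z|_\Im=\min_{\lambda\in K_\infty}|z-\lambda|,\qquad u(z)=\frac1{\pit}\sum_{a\in A}\frac1{z-a},$$
where $\pit$ is a fundamental period of the Carlitz module. \emph{Near the cusp} means for $|u(z)|$ small enough.

For a finite set $\Sigma$ of positive integers, let $\underline t_\Sigma=(t_i:i\in\Sigma)$ be independent variables. We set $F=\FF_q(\underline t_\Sigma)$, and we denote by $\KK=\KK_\Sigma$ the completion of $\CC_\infty(\underline t_\Sigma)$ for the Gauss norm $\|\cdot\|$. Vectors and matrices carry the maximum norm. Let
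$$\rho:\Gamma\longrightarrow\GL_N(F)$$
be a representation. The next two definitions come from \cite{PEL}.

\begin{Definition}
Let $w\in\ZZ$ and let $f:\Omega\to\KK^N$ be an analytic function (see \S\ref{analytic}) with
\begin{equation}\label{modular}
f(\gamma z)=J_\gamma(z)^w\rho(\gamma)f(z),\qquad\gamma\in\Gamma,\quad z\in\Omega.
\end{equation}
It is a \emph{weak modular form} if $u^mf$ is bounded near the cusp for some $m$, a \emph{modular form} if $f$ is bounded near the cusp, and a \emph{cusp form} if $f\to0$ as $u\to0$. The corresponding spaces are $M^!_w(\rho;\KK)\supset M_w(\rho;\KK)\supset S_w(\rho;\KK)$. If $L$ is a field between $\CC_\infty(\underline t_\Sigma)$ and $\KK$, then $M_w(\rho;L)$ is the $L$-vector space of the modular forms with values in $L^N$.
\end{Definition}

\begin{Definition}\label{first-kind}
The \emph{basic representations} are the characters $\det^m$ and the maps
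$$\rho_\chi:\mat abcd\longmapsto\mat{\chi(a)}{\chi(b)}{\chi(c)}{\chi(d)},$$
where $\chi:A\to F^{n\times n}$ is an $\FF_q$-algebra morphism. A representation is \emph{of the first kind} if it is built from basic ones by finitely many direct sums, tensor products, symmetric powers, exterior powers and contragredients.
\end{Definition}

This class is slightly larger than that of \cite{PEL}, where $\chi$ is injective and the center of $\Gamma$ acts by scalars. We include $\det^m$ so that scalar forms of every type are covered.

\subsection{Statement of the results}
The field of uniformizers $\mathfrak K$ is constructed in \S\ref{uniformizers}. It is complete for a valuation $v$ with value group $\ZZ[\frac1p]$, valuation ring $\mathfrak O$ and maximal ideal $\mathfrak M$.

\medskip

\noindent{\bf Theorem A.} {\em Let $\rho$ be of the first kind and let $w\in\ZZ$.
\begin{enumerate}
\item Expansion at the cusp defines an injective $\KK$-linear map $\iota:M_w^!(\rho;\KK)\to\mathfrak K^N$.
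\item $M_w(\rho;\KK)=\iota^{-1}(\mathfrak O^N)$.
\item $S_w(\rho;\KK)=\iota^{-1}(\mathfrak M^N)$.
\item The field $\mathfrak K$ contains $\CC_\infty((u))$, on which $v$ is the $u$-adic valuation.
\item The non-zero ideals $\mathfrak a$ of $A$ act on $M^!_w(\rho;\KK)$, $M_w(\rho;\KK)$ and $S_w(\rho;\KK)$ by Hecke operators, with $T_{\mathfrak a}T_{\mathfrak b}=T_{\mathfrak{ab}}$ for all $\mathfrak a,\mathfrak b$. On scalar forms these are the classical Hecke operators.
\item For all $n\geq1$, the $n$-th Serre derivative is a $\KK$-linear map
$$\partial_n^{(w)}:M_w(\rho;\KK)\longrightarrow S_{w+2n}(\rho\det{}^{-n};\KK).$$
\end{enumerate}}

\medskip

This is \cite[Theorem A]{PEL}. The value $n=0$ is listed there too, but $\partial_0^{(w)}$ is the identity, so cuspidality can only be meant for $n\geq1$. Our proof of (6) applies to every $\rho$.

For $L$ as above, we set
$$H(\rho;L)=\Big\{x\in L^N:\rho\mat ab0d\,x=d^{-1}x\text{ for all }\mat ab0d\in\Gamma\Big\}.$$

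\medskip

\noindent{\bf Theorem B.} {\em Let $\rho:\Gamma\to\GL_N(F)$ be any representation, and let $L$ be any field between $\CC_\infty(\underline t_\Sigma)$ and $\KK$.
\begin{enumerate}
\item If $w<0$ then $M_w(\rho;L)=0$. If $w\geq0$ then
$$\dim_LM_w(\rho;L)\leq N\Big(1+\Big\lfloor\frac w{q^2-1}\Big\rfloor\Big).$$
\item We have $S_1(\rho;\KK)=0$ and $\dim_LM_1(\rho;L)\leq\dim_LH(\rho;L)$.
\end{enumerate}}

\medskip

The vectors of $H(\rho;L)$ are common eigenvectors of the Borel subgroup and are fixed by its unipotent elements. So this statement contains \cite[Theorem B]{PEL}, where $\rho$ is of the first kind and $L$ is a certain non-complete field $\LL_\Sigma$. It also contains \cite[Theorem F]{PEL}, which is finiteness over $\KK$ for one family of representations. The bound in (1) improves that of \cite[\S5.2]{PEL}, which has $q+1$ in place of $q^2-1$ and a further factor $2$ if $q=2$. It is attained when $\rho$ is trivial and $q-1$ divides $w$. We do not discuss the results of \cite{PEL} on Eisenstein series, strongly regular forms and harmonic products.

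\subsection{The method, and its relation to earlier work}
The only proofs we know for general representations of the first kind are those of \cite{PEL}. They extend work of Pellarin and Perkins \cite{PP} on a two-dimensional representation; see Gezmi\c s and \"Ulkem \cite{GU} for a version of the latter setting in higher rank. In \cite{PEL}, the Hecke operators, the Serre derivatives and the dimension bounds all pass through $\mathfrak K$. Theorem B also requires the evaluation of the variables $t_i$ at roots of unity, which produces scalar forms for the congruence subgroups $\Gamma(\mathfrak n)$. In weight one it then relies on the vanishing of the cusp forms for these groups \cite[Theorem (1.10)]{COR}, a consequence of Teitelbaum's theory of harmonic cocycles \cite{TEI}.

We start instead from one inequality (Proposition \ref{schwarz}). If $\|f\|\leq M$ on the set $|z|_\Im\geq1$, then $f$ has a limit at the cusp, and on this set
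$$\|f(z)-f(\infty)\|\leq M/|z|_\Im.$$
No periodicity is assumed, so the inequality can be rescaled. It then shows that a function growing at most like $|z|_\Im^{-1/2}$ towards $K_\infty$ is constant. Since the matrices $\rho(\gamma)$ are isometries, this settles at once the negative weights and the cusp forms of weight one, and Theorem B follows. Neither Theorem B nor parts (5) and (6) of Theorem A need the field $\mathfrak K$; Pellarin suggests in \cite[\S1.2]{PEL} that one might be able to dispense with it. For parts (1)--(4), we define $v$ as an order of growth and $\iota$ as an asymptotic expansion. The comparison between $v$ and growth then comes directly from the equation $e_{i-1}=e_i^q+\theta e_i$ of the Carlitz module, and no auxiliary algebras of formal series are needed.

Several ingredients are borrowed. Tame series, the field $\mathfrak K$, and the matrix $\Xi$ which makes a form periodic are due to Pellarin \cite{PEL}. In dimension two, this matrix and a growth estimate for it are in \cite{PP}. The higher Serre derivatives are those of Bosser and Pellarin \cite{BP}. Corollary \ref{periodic} is classical for scalar functions, and its proof uses Goss polynomials. That bounded functions on $\Omega$ are constant is well known, see \cite{BER}. The use of $|z|_\Im^{1/2}\|f(z)\|$ in weight one imitates Hecke's bound for complex cusp forms. Deducing finiteness from division by a scalar form is standard; for complex vector-valued forms see Li, Wang and Zhang \cite[\S2.2]{LWZ}, who adapt Marks and Mason \cite{MM}.

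Parts (1)--(5) of Theorem A are proved in \S\S\ref{uniformizers} and \ref{quasi}, Theorem B in \S\ref{structure}, and part (6) of Theorem A in \S\ref{differential}. The last two sections can be read directly after \S\ref{preliminaries}.

\section{Preliminaries}\label{preliminaries}

\subsubsection*{Notation}
\begin{itemize}
\item $U_a=\mat1a01$, for $a\in A$.
\item $e_A(z)=z\prod_{a\in A\setminus\{0\}}(1-z/a)$, and $e_i(z)=\pit\,e_A(z/\theta^i)$ for $i\in\ZZ$.
\item $\Omega_1=\{z\in\Omega:|z|_\Im\geq1\}$, and $X_k=\{z\in\Omega_1:|z|\leq q^k\}$ for $k\geq0$.
\item $\mathcal D_nf(z)$ is the coefficient of $x^n$ in the Taylor series of $f(z+x)$.
\end{itemize}

\subsubsection*{Plan of the section}
In \S\S\ref{classical} and \ref{analytic} we state the classical results that we use. The Schwarz lemma and two consequences are proved in \S\ref{bounded}.

\subsection{Scalar functions on $\Omega$}\label{classical}

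\subsubsection*{The Carlitz exponential}
See \cite[Chapter 3]{GOS}. The function $e_A$ is entire and $\FF_q$-linear with kernel $A$, and $u=1/e_0$. For $a\in A\setminus\{0\}$ we have $e_0(az)=C_a(e_0(z))$, where $C_a$ is a polynomial of degree $|a|$ with the same leading coefficient as $a$. For $a=\theta$ this gives
\begin{equation}\label{carlitz}
e_{i-1}=e_i^q+\theta e_i.
\end{equation}
The product defining $e_A$ shows that its Taylor coefficients have absolute value at most $1$, and that $|e_A(z)|=|z|$ if $|z|<1$.

\subsubsection*{The imaginary part}
Every element of $K_\infty$ is at distance less than $1$ from $A$. Hence $\Omega_1$ is the complement in $\CC_\infty$ of the disjoint discs $|z-a|<1$ with $a\in A$, and every $z$ with $|z|_\Im\leq q^k$ ($k\geq0$) has an $A$-translate in the disc $|z|\leq q^k$. As $e_0$ is bounded on this disc and $|\pit u(z)|\leq1/|z|_\Im$, the conditions $u(z)\to0$ and $|z|_\Im\to\infty$ are equivalent. We also have (see \cite[\S1]{GR})
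\begin{equation}\label{imaginary}
|\gamma z|_\Im=|J_\gamma(z)|^{-2}|z|_\Im,\qquad\gamma\in\Gamma.
\end{equation}
It follows that \emph{every $\Gamma$-orbit meets $\Omega_1$}. Indeed, $Az+A$ is discrete, so the orbit of $z$ has a point $z'$ of maximal imaginary part. If $|z'-a|<1$ for some $a\in A$, then $1/(z'-a)$ would have a larger one.

\subsubsection*{The forms $g$, $\Delta$ and $E$}
We take these from \cite[\S\S5, 6, 8]{GEK}. The forms $g$ and $\Delta$ have type $0$ and weights $q-1$ and $q^2-1$. They tend to $1$ and $0$ respectively at the cusp, and $\Delta$ has no zero in $\Omega$. By the valence formula \cite[(5.14)]{GEK}, for $c\in\CC_\infty^\times$ the zeros of
$$G_c=g^{q+1}-c\Delta$$
are simple and form one $\Gamma$-orbit. Distinct values of $c$ give distinct orbits. The false Eisenstein series $E$ is analytic on $\Omega$, tends to $0$ at the cusp, and satisfies
\begin{equation}\label{false}
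E(\gamma z)=\frac{J_\gamma(z)^2}{\det\gamma}\Big(E(z)-\frac c{\pit J_\gamma(z)}\Big),\qquad\gamma=\mat abcd\in\Gamma.
\end{equation}

\subsection{Analytic functions with values in $\KK$}\label{analytic}
A function $\Omega\to\KK$ is \emph{analytic} if, on each affinoid of $\Omega$, it is a uniform limit of $\KK$-linear combinations of $\CC_\infty$-valued rigid analytic functions. Vector functions are treated entry by entry.

The affinoid $X_k$ is a closed disc with finitely many open discs removed. The Mittag-Leffler decomposition \cite[Proposition 2.2.6]{FP} says that an analytic function on it can be written uniquely as
\begin{equation}\label{ML}
f(z)=\sum_{n\geq0}b_n\Big(\frac z{\theta^k}\Big)^n+\sum_{a\in A,\ |a|\leq q^k}\ \sum_{n\geq1}\frac{c_{a,n}}{(z-a)^n},
\end{equation}
with coefficients tending to $0$, and that
\begin{equation}\label{MLnorm}
\sup_{z\in X_k}\|f(z)\|=\max_{a,n}\{\|b_n\|,\|c_{a,n}\|\}.
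\end{equation}
The $\KK$-valued case follows from the scalar one. Indeed, a finite $\KK$-linear combination of scalar functions has an expansion \eqref{ML}, with values and coefficients in a finite-dimensional $\CC_\infty$-subspace of $\KK$. Such a space has almost orthogonal bases \cite[\S2.6]{BGR}, so its norm is the supremum of $|\lambda(\cdot)|/\|\lambda\|$ over its non-zero linear forms $\lambda$. This gives \eqref{MLnorm} for these combinations, and we pass to the limit.

The sets $\theta^{-j}X_k$ exhaust $\Omega$. So our functions are the restrictions of the rigid analytic functions on the base change of $\Omega$ to $\KK$. In particular, the identity theorem, Cauchy's inequalities and division by simple zeros apply to them.

The Gauss norm is trivial on $F$. Hence \emph{every element of $\GL_N(F)$ is an isometry of $\KK^N$}, and \eqref{modular} implies
\begin{equation}\label{isometry}
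\|f(\gamma z)\|=|J_\gamma(z)|^w\,\|f(z)\|.
\end{equation}
If $f$ is analytic and $\|f\|$ is $A$-periodic and bounded near the cusp, then $f$ is bounded on $\Omega_1$, because the remaining points of $\Omega_1$ have translates in a fixed $X_k$. By \eqref{isometry}, this applies to all modular forms.

\subsection{Functions bounded at the cusp}\label{bounded}

\begin{Proposition}[Schwarz lemma at the cusp]\label{schwarz}
Let $f:\Omega\to\KK^N$ be analytic, with $\|f\|\leq M$ on $\Omega_1$. Then $f$ has a limit $f(\infty)$ at the cusp, and
$$\|f(z)-f(\infty)\|\leq M/|z|_\Im,\qquad z\in\Omega_1.$$
\end{Proposition}

\begin{proof}
Write \eqref{ML} as $f=P_k+\sum_{|a|\leq q^k}f_a$, where $f_a=\sum_{n\geq1}c_{a,n}(z-a)^{-n}$. By uniqueness, $f_a$ does not depend on $k$: when we pass from a larger affinoid to $X_k$, the terms with $|a|>q^k$ become power series on the disc $|z|\leq q^k$. By \eqref{MLnorm},
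$$\|f_a(z)\|\leq\frac M{|z-a|}\quad(z\in\Omega_1),\qquad\|P_k(z)-P_k(z')\|\leq\frac{M|z-z'|}{q^k}\quad(z,z'\in X_k).$$
The first inequality shows that $\sum_{a\in A}f_a(z)$ converges on $\Omega_1$ and has norm at most $M/|z|_\Im$. The second shows that $f-\sum_af_a=\lim_kP_k$ is constant. Calling this constant $f(\infty)$, we obtain
\begin{equation}\label{partial-fractions}
f(z)=f(\infty)+\sum_{a\in A}\sum_{n\geq1}\frac{c_{a,n}}{(z-a)^n},\qquad z\in\Omega_1,
\end{equation}
and the required estimate.
\end{proof}

\begin{Corollary}\label{liouville}
An analytic function with $\|f(z)\|\leq M\max\{1,|z|_\Im^{-1/2}\}$ on $\Omega$ is constant.
\end{Corollary}

\begin{proof}
For $k\geq0$, the function $x\mapsto f(\theta^{-k}x)$ is bounded by $Mq^{k/2}$ on $\Omega_1$, and its limit at the cusp is $f(\infty)$. Fix $z\in\Omega$. For large $k$ we can apply Proposition \ref{schwarz} at $x=\theta^kz$. This gives $\|f(z)-f(\infty)\|\leq Mq^{-k/2}/|z|_\Im$, and we let $k\to\infty$.
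\end{proof}

\begin{Corollary}\label{periodic}
Let $f:\Omega\to\KK$ be analytic and $A$-periodic, with $u^mf$ bounded near the cusp for some $m$. Then, near the cusp, $f$ is the sum of a convergent series of $\KK((u))$.
\end{Corollary}

\begin{proof}
We may assume that $m=0$, so that $f$ is bounded on $\Omega_1$. By periodicity and uniqueness, the coefficient $c_{a,n}=c_n$ in \eqref{partial-fractions} does not depend on $a$. Thus $f=f(\infty)+\sum_nc_nS_n$ on $\Omega_1$, where $S_n=\sum_a(z-a)^{-n}$ and $c_n\to0$. Put $s=\pit u(z)$, so that $|s|\leq1$. For $|x|<1$ we have
$$\sum_{n\geq1}S_nx^{n-1}=\frac1{e_A(z-x)}=\sum_{j\geq1}s^je_A(x)^{j-1}.$$
Hence $S_n$ is a polynomial in $s$ with coefficients of absolute value at most $1$, and $\sum_nc_nS_n$ is a power series in $s$ converging for $|s|\leq1$.
\end{proof}

\section{The field of uniformizers}\label{uniformizers}

In this section we construct $\mathfrak K$ from the tame series, seen as functions, and we say what it means for a function to have an expansion in $\mathfrak K$. The essential point is Proposition \ref{growth}.

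\subsection{Tame series}
A \emph{monomial} is a finite product $\mu=\prod_{i\geq0}e_i^{n_i}$ with $n_i\geq0$. Its \emph{degree} is $\sum_in_i$ and its \emph{weight} is $\wt(\mu)=\sum_in_iq^{-i}$. It is \emph{reduced} if $n_i<q$ for all $i\geq1$. By expansion in base $q$, the weight is a bijection from the reduced monomials to $\ZZ[\frac1p]_{\geq0}$.

\begin{Definition}
A \emph{tame series} is a function $\sum_\mu c_\mu\mu$, where the coefficients $c_\mu\in\KK$ are bounded and the monomials $\mu$ have bounded degree. We denote by $\mathcal T$ the set of these functions.
\end{Definition}

Since $e_i\to0$ uniformly on bounded sets as $i\to\infty$, such a series converges, in any order, to an entire function. A monomial has finitely many factorizations, so $\mathcal T$ is a $\KK$-algebra.

\begin{Lemma}\label{reduced}
Every element of $\mathcal T$ is a tame series in reduced monomials.
\end{Lemma}

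\begin{proof}
Let $D$ bound the degrees. In a monomial which is not reduced, substitute $e_{i-1}-\theta e_i$ for a factor $e_i^q$ with $i\geq1$. This lowers the degree, and it lowers the largest index present by at most one. After at most $D$ rounds, each monomial has become a combination of reduced ones, with coefficients of absolute value at most $q^D$. The largest index has dropped by at most $D$, so a given reduced monomial arises from only finitely many of the original ones. We may therefore collect terms, and the coefficients stay bounded.
\end{proof}

\begin{Proposition}\label{growth}
Let $f=\sum_\mu c_\mu\mu$ be a tame series in reduced monomials, with coefficients not all zero. Among the $\mu$ with $c_\mu\neq0$ there is one, $\mu_0$, of largest weight. Near the cusp,
$$\|f(z)\|=\|c_{\mu_0}\|\,|e_0(z)|^{\wt(\mu_0)}.$$
\end{Proposition}

\begin{proof}
Let $D$ bound the degrees. Each weight which occurs is a sum of $D$ elements of $\{0,1,q^{-1},q^{-2},\ldots\}$. Every sequence in this last set has a non-increasing subsequence, so the same is true for the weights. Hence every non-empty set of them has a maximum. This gives $\mu_0$, and also a number $j<\wt(\mu_0)$ which bounds all the other weights in $f$.

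Suppose that $r=|e_0(z)|\geq1$, and let $i\geq1$. If $|e_i(z)|>q$, then \eqref{carlitz} gives $|e_{i-1}(z)|=|e_i(z)|^q>q$, and by induction $|e_i(z)|=r^{1/q^i}$. This has two consequences. First, $|e_i(z)|\leq qr^{1/q^i}$ in all cases, so that
$$\|f(z)-c_{\mu_0}\mu_0(z)\|\leq q^Dr^j\sup_\mu\|c_\mu\|.$$
Second, for fixed $i$ we have $|e_i(z)|=r^{1/q^i}$ once $r$ is large: since $e_0$ is a polynomial in $e_i$, it is bounded where $|e_i|\leq q$. Thus $|\mu_0(z)|=r^{\wt(\mu_0)}$ for large $r$, and the term $c_{\mu_0}\mu_0$ dominates.
\end{proof}

\subsection{The valuation and the completion}\label{completion}
Let $\mathcal R=\mathcal T[u]$, a ring of functions on $\Omega$. Its elements have the form $u^kf$ with $f\in\mathcal T$. By Lemma \ref{reduced} and Proposition \ref{growth}, for each non-zero $x\in\mathcal R$ there are a constant $c>0$ and a unique $v(x)\in\ZZ[\frac1p]$ such that
\begin{equation}\label{valuation}
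\|x(z)\|=c\,|u(z)|^{v(x)}\quad\text{near the cusp}.
\end{equation}
The norm of $\KK$ is multiplicative and ultrametric. So \eqref{valuation} shows that $\mathcal R$ is a domain and that $v$, with $v(0)=\infty$, is a valuation on it.

\begin{Definition}
The field $\mathfrak K_\Sigma$ is the completion of $\operatorname{Frac}(\mathcal T)=\operatorname{Frac}(\mathcal R)$ for $v$. The \emph{field of uniformizers} $\mathfrak K$ is the completion of $\bigcup_\Sigma\mathfrak K_\Sigma$.
\end{Definition}

By \eqref{valuation}, $v$ is the $u$-adic valuation on $\KK[u,u^{-1}]\subset\mathcal R$. Completing, we get $\CC_\infty((u))\subset\KK((u))\subset\mathfrak K_\Sigma$. This is part (4) of Theorem A.

\begin{Remark}
This is the valued field of \cite[\S3.2]{PEL}. The monomials used there involve all the $e_i$ with $i\in\ZZ$, with exponents less than $q$, and the weights in a series are bounded. Now $e_{-n}$ is a monic polynomial of degree $q^n$ in $e_0$. So the products $\prod_{i\leq0}e_i^{n_i}$ with $n_i<q$, ordered by weight, differ from the powers of $e_0$ by a unitriangular change of basis. By Lemma \ref{reduced}, the two definitions give the same ring and the same leading weights.
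\end{Remark}

Theorem A does not require the explicit description of $\mathfrak K_\Sigma$ given in \cite{PEL}, but it is now easy to recover. Let $\mathcal T^\circ$ be the space of the tame series in reduced monomials not involving $e_0$.

\begin{Proposition}
The elements of $\mathfrak K_\Sigma$ are the series $\sum_{i\geq i_0}f_iu^i$ with $f_i\in\mathcal T^\circ$, and the $f_i$ are uniquely determined. The value group is $\ZZ[\frac1p]$ and the residue field is $\KK$.
\end{Proposition}

\begin{proof}
We have $\mathcal R=\sum_{i\in\ZZ}\mathcal T^\circ u^i$, and the valuations of the non-zero elements of $\mathcal T^\circ u^i$ fill $\ZZ[\frac1p]\cap(i-1,i]$. So the sum is direct, and the completion $\widehat{\mathcal R}$ consists of the stated series. An element of $\mathcal T^\circ$ of valuation $0$ is constant. Given $x\neq0$ in $\widehat{\mathcal R}$, choose $y\in\mathcal R$ with $v(xy)=0$. Then $xy=c(1-\varepsilon)$ with $c\in\KK^\times$ and $v(\varepsilon)>0$, so $x$ is invertible. Hence $\widehat{\mathcal R}$ is a field, equal to $\mathfrak K_\Sigma$, with residue field $\KK$.
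\end{proof}

\subsection{Expansions at the cusp}
By \eqref{valuation}, an element $x\in\mathcal R$ is $O(|u|^n)$ near the cusp exactly when $v(x)\geq n$. We say that a function $f:\Omega\to\KK$ \emph{has an expansion} if there are $x_1,x_2,\ldots\in\mathcal R$ such that, for each $n$,
$$\|f-x_n\|=O(|u|^n)\quad\text{near the cusp}.$$
Then $v(x_m-x_n)\geq n$ for $m\geq n$, so that
$$\iota(f):=\lim_nx_n\in\mathfrak K_\Sigma$$
exists, and $v(\iota(f)-x_n)\geq n$. For the same reason the limit does not depend on the choice of the $x_n$. The map $\iota$ is $\KK$-linear, and it sends the sum of a convergent Laurent series in $u$ to that series.

\begin{Lemma}\label{criterion}
Suppose that $f$ has an expansion. Then $f$ is bounded near the cusp if and only if $\iota(f)\in\mathfrak O$, and $f$ tends to $0$ at the cusp if and only if $\iota(f)\in\mathfrak M$.
\end{Lemma}

\begin{proof}
None of these four conditions changes if we replace $f$ by $x_1$. For $x_1$, use \eqref{valuation}.
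\end{proof}

\section{Quasi-periodic functions and Hecke operators}\label{quasi}

In this section $\rho$ is of the first kind, and we fix a construction of it from basic representations. We prove parts (1)--(3) and (5) of Theorem A.

\subsection{Expansions of modular forms}
The next construction is that of \cite[\S4.2]{PEL}, reduced to what we need.

\begin{Lemma}\label{xi}
There is $\Xi\in\GL_N(\mathcal T)$ such that $\Xi(z+a)=\rho(U_a)\Xi(z)$ for all $a\in A$.
\end{Lemma}

\begin{proof}
The operations of Definition \ref{first-kind} make sense for invertible matrices over any commutative ring, and they respect products. So it is enough to treat the basic representations. For $\det^m$ we take $\Xi=1$. For $\rho_\chi$, put $\vartheta=\chi(\theta)$ and
$$W(z)=\sum_{i\geq0}e_{i+1}(z)\vartheta^i.$$
The entries of $W$ are tame, because $\|\vartheta^i\|\leq1$. The function $W$ is $\FF_q$-linear and satisfies $W(\theta z)=e_0(z)I_n+\vartheta W(z)$. As $e_0$ vanishes on $A$, we get $W(a)=\chi(a)W(1)$ for $a\in A$. Since $|e_i(1)|=|\pit|q^{-i}$ for $i\geq1$, we have $\|e_1(1)^{-1}W(1)-I_n\|<1$, so $W(1)$ is invertible. The matrix
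$$\Xi(z)=\begin{pmatrix}I_n&W(z)W(1)^{-1}\\0&I_n\end{pmatrix}$$
has the required properties.
\end{proof}

\begin{Theorem}\label{expansion}
The entries of every $f\in M_w^!(\rho;\KK)$ have expansions. The resulting map $\iota:M^!_w(\rho;\KK)\to\mathfrak K_\Sigma^N$ is injective, and
$$M_w(\rho;\KK)=\iota^{-1}(\mathfrak O^N),\qquad S_w(\rho;\KK)=\iota^{-1}(\mathfrak M^N).$$
\end{Theorem}

\begin{proof}
By \eqref{valuation}, there is an integer $m\geq0$ such that $\Xi$ and $\Xi^{-1}$ are $O(|u|^{-m})$ near the cusp. The function $h=\Xi^{-1}f$ is $A$-periodic, and Corollary \ref{periodic} shows that its entries are convergent Laurent series in $u$. Let $h_n$ be the sum of the terms of $h$ of order less than $n+m$. Then $\Xi h_n\in\mathcal R^N$ and $\|f-\Xi h_n\|=O(|u|^n)$. So $f$ has an expansion, namely $\iota(f)=\Xi\,\iota(h)$.

If $\iota(f)=0$, then the Laurent series $\iota(h)$ is zero. Hence $f$ vanishes near the cusp, and $f=0$ by the identity theorem. The two equalities follow from Lemma \ref{criterion}.
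\end{proof}

The definition of $\iota(f)$ involves only the function $f$. In particular, it does not depend on $\Xi$ or on the chosen construction of $\rho$.

\subsection{Hecke operators}
Let $\mathcal M$ be the monoid of the matrices in $A^{2\times2}$ with non-zero determinant. We first extend $\rho$ to a multiplicative map $\rho^+$ on $\mathcal M$, and $\gamma\mapsto\rho(\gamma)^{-1}$ to a map $\rho^-$ with $\rho^-(\delta\delta')=\rho^-(\delta')\rho^-(\delta)$.

For $\det^m$, we let $\rho^\pm(\delta)$ be the leading coefficient of $\det\delta$, raised to the power $\pm m$. For $\rho_\chi$, we obtain $\rho^+(\delta)$ by applying $\chi$ to the entries of $\delta$. This is a $2\times2$ matrix over $F[\chi(\theta)]$, which is a finite product of local rings. In each factor, we let $\rho^-(\delta)$ be the inverse of $\rho^+(\delta)$ if it exists, and $0$ otherwise. The rule for products holds, because a product of square matrices over a commutative ring is invertible exactly when both factors are. The contragredient replaces $(\rho^+,\rho^-)$ by $({}^t\rho^-,{}^t\rho^+)$, and the other operations are applied to $\rho^+$ and $\rho^-$ separately.

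When the matrices $\chi(\det\delta)$ involved are invertible, $\rho^-(\delta)$ is the matrix $\rho(\delta)^{-1}$ of \cite[\S4.3]{PEL}. The convention with $0$ only matters if some $\chi(\theta)$ has an eigenvalue algebraic over $\FF_q$.

The formula
$$(f|\delta)(z)=J_\delta(z)^{-w}\rho^-(\delta)f(\delta z)$$
now defines a right action of $\mathcal M$ on analytic functions, and \eqref{modular} says that $f$ is fixed by $\Gamma$. For such an $f$ and a non-zero ideal $\mathfrak a$, we set
$$T_{\mathfrak a}f=\sum_{\delta\in\Gamma\backslash\mathcal M_{\mathfrak a}}f|\delta,\qquad\mathcal M_{\mathfrak a}=\{\delta\in\mathcal M:(\det\delta)=\mathfrak a\}.$$
As representatives we can take the matrices $\mat ab0d$ with $a,d$ monic, $(ad)=\mathfrak a$ and $|b|<|d|$. If $\rho=\det^{-m}$ and $P$ is a monic prime, we find
$$T_{(P)}f(z)=f(Pz)+P^{-w}\sum_{|b|<|P|}f\Big(\frac{z+b}P\Big).$$
This is the classical operator in the normalization of \cite{PEL}, that is, $P^{-w}$ times the operator of \cite[\S7]{GEK}.

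\begin{Theorem}\label{hecke}
The operators $T_{\mathfrak a}$ preserve $M_w^!(\rho;\KK)$, $M_w(\rho;\KK)$ and $S_w(\rho;\KK)$, and they satisfy $T_{\mathfrak a}T_{\mathfrak b}=T_{\mathfrak{ab}}$.
\end{Theorem}

\begin{proof}
Right multiplication by $\Gamma$ permutes $\Gamma\backslash\mathcal M_{\mathfrak a}$, so $T_{\mathfrak a}f$ satisfies \eqref{modular}. For $\delta=\mat ab0d$, the function $f|\delta$ is a constant matrix times $f(\delta z)$. From $C_d(e_0(\delta z))=C_a(e_0(z))$ we get $|u(\delta z)|=|u(z)|^{|a|/|d|}$ near the cusp. So each of the three growth conditions passes from $f$ to $f|\delta$.

For the product formula we may assume, by induction, that $\mathfrak a=(P)$ is prime. The cosets $\Gamma\delta$ correspond bijectively to the lattices of row vectors $\Lambda=A^2\delta\subset A^2$. For $\delta\in\mathcal M_{P\mathfrak b}$, the term $f|\delta$ occurs in $T_{(P)}T_{\mathfrak b}f$ once for each lattice $\Lambda'$ with $\Lambda\subset\Lambda'\subset A^2$ and $A^2/\Lambda'\cong A/P$. These lattices correspond to the hyperplanes of $A^2/(\Lambda+PA^2)$, a space of dimension $1$ or $2$ over $A/P$. Their number is $1$ or $|P|+1$, and both are equal to $1$ in characteristic $p$.
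\end{proof}

\section{Structure of the spaces of modular forms}\label{structure}

From now on $\rho:\Gamma\to\GL_N(F)$ is arbitrary. In this section we prove Theorem B.

\subsection{The field of coefficients}
It suffices to treat $L=\KK$. Indeed, $L^N$-valued functions which are linearly independent over $L$ remain so over $\KK$, as one sees by applying $L$-linear maps $\KK\to L$ to a relation. Thus $\dim_LM_w(\rho;L)\leq\dim_\KK M_w(\rho;\KK)$. Moreover, $H(\rho;L)$ is defined by linear equations over $F$, so its dimension does not depend on $L$.

\subsection{Weights at most one}

\begin{Theorem}\label{vanishing}
The elements of $M_0(\rho;\KK)$ are constant. We have $M_w(\rho;\KK)=0$ for $w<0$, and $S_1(\rho;\KK)=0$.
\end{Theorem}

\begin{proof}
Let $f$ belong to one of these spaces, and let $M$ bound $\|f\|$ on $\Omega_1$. Every point of $\Omega$ can be written $\gamma z$ with $z\in\Omega_1$ and $\gamma=\mat abcd\in\Gamma$. We have $|J_\gamma(z)|\geq1$, because $|cz+d|\geq|c|\,|z|_\Im$ if $c\neq0$, and $|d|=1$ if $c=0$.

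If $w\leq0$, then \eqref{isometry} gives $\|f(\gamma z)\|\leq M$. If $f$ is a cusp form of weight one, then \eqref{isometry}, \eqref{imaginary} and Proposition \ref{schwarz} give
$$\|f(\gamma z)\|\leq\Big(\frac{|z|_\Im}{|\gamma z|_\Im}\Big)^{1/2}\frac M{|z|_\Im}\leq M\,|\gamma z|_\Im^{-1/2}.$$
In both cases $f$ is constant, by Corollary \ref{liouville}. If $w\neq0$, the relation $\|f(1/z)\|=|z|^w\|f(z)\|$ forces this constant to be $0$.
\end{proof}

\begin{Corollary}
The map $f\mapsto f(\infty)$ embeds $M_1(\rho;\KK)$ in $H(\rho;\KK)$.
\end{Corollary}

\begin{proof}
The limit exists by Proposition \ref{schwarz}. Letting $z$ tend to the cusp in \eqref{modular}, with $\gamma=\mat ab0d$, we get $f(\infty)=d\rho(\gamma)f(\infty)$. The kernel of the map is $S_1(\rho;\KK)=0$.
\end{proof}

This proves part (2) of Theorem B, and part (1) for $w<0$.

\subsection{Finiteness}
The next result completes the proof of Theorem B.

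\begin{Theorem}\label{finiteness}
Let $w\geq0$ and $k=1+\lfloor w/(q^2-1)\rfloor$. Choose distinct elements $c_1,\ldots,c_k$ of $\CC_\infty^\times$, and a zero $z_i\in\Omega$ of each $G_{c_i}$. Then the map
$$M_w(\rho;\KK)\longrightarrow\KK^{Nk},\qquad f\longmapsto\big(f(z_1),\ldots,f(z_k)\big)$$
is injective.
\end{Theorem}

\begin{proof}
The scalar form $G=G_{c_1}\cdots G_{c_k}$ tends to $1$ at the cusp. Its zeros are simple, and they make up the orbits of $z_1,\ldots,z_k$. If $f$ is in the kernel, it vanishes on these orbits by \eqref{modular}. Hence $f/G$ is a modular form for $\rho$ of weight $w-k(q^2-1)<0$. It is zero by Theorem \ref{vanishing}.
\end{proof}

\section{Differential operators on modular forms}\label{differential}

It remains to prove part (6) of Theorem A. By Theorem \ref{vanishing} we may assume that $w\geq0$. With $D_n=(-\pit)^{-n}\mathcal D_n$, the Serre derivatives of \cite{BP} and \cite[\S6.3]{PEL} are
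$$\partial_n^{(w)}f=D_nf+\sum_{i=1}^n(-1)^i\binom{w+n-1}i(D_{i-1}E)(D_{n-i}f).$$
We obtain their modularity by writing them as an iterated residue. The inner residue is modeled on the Maass--Shimura operator, with a free variable $y$ in the role of $\overline z$.

\begin{Theorem}\label{serre}
If $f\in M_w(\rho;\KK)$ and $n\geq1$, then $\partial_n^{(w)}f\in S_{w+2n}(\rho\det^{-n};\KK)$.
\end{Theorem}

\begin{proof}
Put $m=w+n-1$, and consider the differentials
$$\omega=f(x)\Big(\frac{x-y}{z-y}\Big)^m\frac{dx}{(x-z)^{n+1}},\qquad\eta=\Big(\frac1{y-z}-\pit E(y)\Big)dy.$$
Writing $\frac{x-y}{z-y}=1-\frac{x-z}{y-z}$, we find
$$R(y,z):=\Res_{x=z}\omega=\sum_{i=0}^n(-1)^i\binom mi\frac{\mathcal D_{n-i}f(z)}{(y-z)^i},$$
and therefore
\begin{equation}\label{residue}
\partial_n^{(w)}f(z)=(-\pit)^{-n}\Res_{y=z}\big(R(y,z)\,\eta\big).
\end{equation}
Now apply $\gamma=\mat abcd\in\Gamma$ to $x,y,z$ simultaneously, using
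$$\gamma x-\gamma y=\frac{\det(\gamma)(x-y)}{J_\gamma(x)J_\gamma(y)},\qquad d(\gamma x)=\frac{\det(\gamma)\,dx}{J_\gamma(x)^2}.$$
In $\omega$, the factors $J_\gamma(y)$ cancel, and $J_\gamma(x)$ appears with exponent $w-m-2+(n+1)=0$. So $\omega$ is multiplied by
$$J_\gamma(z)^{w+2n}\det(\gamma)^{-n}\rho(\gamma).$$
The differential $\eta$ is unchanged, because $dy/(y-z)$ and, by \eqref{false}, $\pit E(y)\,dy$ both acquire the extra term $-c\,dy/J_\gamma(y)$. Residues do not depend on the local coordinate. Hence \eqref{residue} shows that the analytic function $\partial_n^{(w)}f$ satisfies \eqref{modular} in weight $w+2n$ for $\rho\det^{-n}$.

Finally, let $M$ bound $\|f\|$ and $|E|$ on $\Omega_1$. For $z\in\Omega_1$, the disc $|x-z|<|z|_\Im$ lies in $\Omega_1$. By Cauchy's inequalities, $\mathcal D_jf(z)$ and $\mathcal D_jE(z)$ have norm at most $M|z|_\Im^{-j}$, so they tend to $0$ at the cusp when $j\geq1$. The function $E$ also tends to $0$. Thus every term of $\partial_n^{(w)}f$ tends to $0$ at the cusp.
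\end{proof}

\end{document}
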